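\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemma}[defin]{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\p}{\partial}
\newcommand{\loc}{{\rm loc}}
\newcommand{\one}{\mathbf 1}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\title{\textsc{\Large\textbf{Incompressible limits with large density variations\\ for a reduced compressible MHD system}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

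\begin{document}
\maketitle

\subsubsection*{Abstract}
{\footnotesize
We study the limit of large magnetic pressure in a reduced compressible MHD system, for finite energy weak solutions and ill-prepared data. Fanelli, Kwon and Wr\'oblewska-Kami\'nska treated densities which are $O(\e)$-close to a constant, on the torus and for $\gamma>3/2$. We allow any density bounded above and away from zero, any $\gamma>1$, and the torus or any open set with no-slip conditions. The limit solves the non-homogeneous incompressible Navier-Stokes system with an additional force $\rho\nabla K$, where $K$ is the kinetic energy per unit mass of the acoustic waves.

Whether this force is felt depends on the regularity of the initial density. For a residual set of H\"older densities, of any exponent $\alpha<1$, we prove that $K=0$: the velocities converge strongly, on arbitrary time intervals, to a solution of the unforced system. In contrast, for every smooth non-constant density on the torus there are data for which the limit does not solve the unforced system. With a strong Coriolis force and a generic density, the limit fluid is at rest.
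}

\paragraph*{2020 Mathematics Subject Classification:}{\small 35Q35 (primary); 35B25, 35B40, 76W05 (secondary).}

\paragraph*{Keywords:}{\small reduced compressible MHD system; incompressible limit; ill-prepared data; non-homogeneous fluids; acoustic force; Sobolev flows.}

\section{Introduction}

The incompressible limit of a barotropic fluid has been understood for a long time, for strong solutions \cite{KM} as well as for weak ones \cite{LM1,LM2,DGLM}. When the data are ill-prepared, the velocity contains fast acoustic oscillations of size $O(1)$. These need not decay, but their contribution to the convective term is a gradient, which is absorbed by the pressure.

This cancellation is lost when the limit density is not constant, since the waves then travel through a medium which is itself an unknown. For smooth non-isentropic flows in the whole space, the difficulty was overcome in \cite{MS1,Al} by proving that the waves escape to infinity. On the torus they cannot escape, and the analyses of \cite{BDGL,MS2} predict that they act on the mean flow.

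Recently, Fanelli, Kwon and Wr\'oblewska-Kami\'nska \cite{FKW} obtained an incompressible limit at fixed Mach number, by penalising the magnetic pressure in a reduced MHD system. Their scaling puts no constraint on the density. Their proof, however, requires $\rho_{0,\e}=\bar\rho+O(\e)$ with $\bar\rho$ constant, and they ask whether this is necessary. They also leave open the case of unbounded domains.

\medbreak
The purpose of this paper is to remove these restrictions. We find that a constant reference density is necessary for their conclusion among smooth periodic densities, and is unnecessary for generic H\"older ones.

\subsection{The system of equations}

For $\e>0$ and a fixed $\kappa\ge0$, we consider
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\p_t\rho+\dv(\rho u)=0\\[1ex]
\p_t(\rho u)+\dv(\rho u\otimes u)+\nabla P(\rho)+\dfrac1{2\e^2}\nabla b^2+\dfrac\kappa\e\,e_3\times\rho u=Lu\\[2ex]
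\p_tb+\dv(bu)=0 .
\end{array}\right.
\end{equation}
The unknowns are the density $\rho\geq0$, the velocity $u$ and the magnetic function $b\geq0$. The planar model without rotation is due to Li and Sun \cite{LS}. The viscous operator is
\[
Lu=\mu\Delta u+(\nu-\mu)\nabla\dv u,\qquad \mu>0,\quad\nu>0;
\]
in the notation of \cite{FKW}, $\nu=\frac43\mu+\lambda$. The pressure $P\in C^1([0,\infty[)\cap C^2(]0,\infty[)$ satisfies $P(0)=0$, $P'(\rho)>0$ for $\rho>0$, and $C^{-1}\rho^{\gamma-1}\le P'(\rho)\le C\rho^{\gamma-1}$ for $\rho>1$, where $\gamma>1$.

\paragraph{The domain.}
When $\kappa=0$, we take $d\in\{2,3\}$, and $\Omega$ is either $\T^d$ or an arbitrary open subset of $\R^d$ with no-slip conditions. The choice $\Omega=\R^d$ is allowed. We write $\D$ for the ambient space, $\T^d$ or $\R^d$.

When $\kappa>0$, we take the slab $\T^2\times\,]0,1[$ with complete-slip conditions. As in \cite{FKW}, this means that we work on the torus $\Omega=\D=\T^2\times(\R/2\mathbb Z)$, with $u_3$ odd in $x_3$ and all the other unknowns even.

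\paragraph{The scaling.}
The penalisation drives $b$ to a constant $\bar b>0$. After rescaling $b$, $\e$ and $\kappa$, we may and do assume that $\bar b=1$.

\subsection{Overview of the results and strategy of the proof}

Let $\kappa=0$, let $(\rho,u)$ be a weak limit of $(\rho_\e,u_\e)$, and set $v_\e=u_\e-u$. Two properties of $v_\e$ are used throughout. It is bounded in $L^2_tH^1_x$, because of viscosity. Moreover $\curl(\rho v_\e)\to0$, because the singular term in \eqref{sys} is a gradient. Together with the wave system, they reduce the Reynolds stress to the force $\rho\nabla K$, where $K$ is the weak limit of $|v_\e|^2/2$. This is Theorem \ref{th:gen}.

Our main observation is that these two properties conflict when $\rho$ is irregular. If $v\in H^1$ and $\curl(\rho v)=0$, then $\rho$ has bounded variation along many curves crossing the set $\{v\ne0\}$. A generic H\"older function admits no such curves. The absence of such curves is moreover preserved by the flow of any divergence-free field in $L^2_tH^1_x$, so it holds for $\rho(t)$ at all times, even though $u$ is only a weak limit. Hence $v_\e\to0$ strongly (Theorem \ref{th:rough}). Neither dispersion nor boundary layers play any role. The same obstruction determines the fast rotation limit (Theorem \ref{th:rot}).

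For smooth densities the conflict disappears. We then follow one acoustic mode for a time independent of $\e$, and show that its force is not a gradient (Theorem \ref{th:smooth}).

\medbreak
Let us compare with the literature. For two-fluid models with ill-prepared data, \cite{FKW} and S.~Li and Y.~Li \cite{LL} assume density variations of size $O(\e)$; see also \cite{FKNZ,LLZ}. Lebot \cite{Le} reaches the non-homogeneous Navier-Stokes system from weak solutions of a two-phase model, but for well-prepared data and during the lifespan of a regular limit solution. Gu, Jiang, Ju and Ou \cite{GJJO} treat large temperature variations with no-slip conditions, for well-prepared local strong solutions. We know of no earlier convergence result for weak solutions which combines ill-prepared data with a transported density having $O(1)$ variations.

The force itself is not our discovery. It appears in the formal asymptotics of Bresch, Desjardins, Grenier and Lin \cite{BDGL}, in the averaging theory of M\'etivier and Schochet \cite{MS2}, and in acoustofluidics \cite{KAB}. Our derivation adapts the local method of Lions and Masmoudi \cite{LM2}. That viscosity destroys acoustic modes which violate a constraint is known for no-slip walls \cite{DGLM}; the role of the irregularity of the density appears to be new. Section \ref{s:rough} relies on the theory of Sobolev flows \cite{DL,CDL}. In Section \ref{s:smooth}, the uniform estimates follow the method of \cite{MS1,Al}, and the slow variable $|z|^2$ is a form of the classical adiabatic invariant, for which see \cite{MS2}.

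\section{Problem formulation and main results}

For a vector field $f$, we denote by $\curl f$ the matrix $(\p_jf_i-\p_if_j)_{i,j}$. A time $T<\infty$ is fixed, and $L^p_T(Y)=L^p(0,T;Y)$. Global solutions are covered by a diagonal extraction. The parameter $\e$ is always assumed small.

\subsection{Initial data}\label{ss:data}

Fix constants $0<\rho_*\le\bar\rho\le\rho^*$. We assume that
\[
\rho_*\le\rho_{0,\e}\le\rho^*,\qquad b_{0,\e}=1+\e\beta_{0,\e},
\]
where $\rho_{0,\e}-\bar\rho$ and $u_{0,\e}$ are bounded in $L^2(\Omega)$, and $\beta_{0,\e}$ is bounded in $L^2\cap L^\infty(\Omega)$. The condition on $\rho_{0,\e}-\bar\rho$ is automatic if $|\Omega|<\infty$. After extraction,
\[
\rho_{0,\e}\overset{*}{\wto}\rho_0\quad\text{in }L^\infty(\Omega),\qquad \rho_{0,\e}u_{0,\e}\wto m_0\quad\text{in }L^2(\Omega).
\]
No strong convergence is required. Our results are stated in terms of the following property of $\rho_0$.

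\begin{defin}\label{d:rough}
A \emph{fragment} is a bi-Lipschitz map $\sigma:S\to\Omega$, where $S\subset\R$ is compact and has positive measure. A measurable function $f$ is \emph{rough over} a measurable set $E\subset\Omega$ if there is a null set $N$ such that, for every fragment $\sigma$ with values in $E\setminus N$, the function $f\circ\sigma$ fails to be Lipschitz.
\end{defin}

This does not depend on the representative of $f$. By Fubini's theorem, a $W^{1,1}$ function is not rough over any set of positive measure. Below that regularity, roughness is the rule.

\begin{prop}\label{p:baire}
Let $\Omega$ be a torus or a bounded open set. The functions which are rough over $\Omega$ contain a dense $G_\delta$ subset of each of the following Baire spaces:
\begin{itemize}
\item[(a)] the positive functions in the closure of the smooth functions in $C^{0,\alpha}(\overline\Omega)$, for any $0\le\alpha<1$;
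\item[(b)] the set $\{\rho_*\le f\le\rho^*\}$ with the $L^1$ distance, for any $\rho_*<\rho^*$.
\end{itemize}
\end{prop}

Examples in unbounded domains follow. If $f$ is periodic and rough and $\chi$ is smooth, then $\bar\rho+\chi f$ is rough over $\{\chi\ne0\}$.

\subsection{Finite energy weak solutions}

Set $\mathcal H(\rho)=\int_{\bar\rho}^\rho(\rho-s)P'(s)s^{-1}\,ds$ and
\[
\mathcal E(\rho,u,b)=\int_\Omega\Big(\frac12\rho|u|^2+\mathcal H(\rho)+\frac{(b-1)^2}{2\e^2}\Big)dx .
\]
We extend $(\rho,u,b)$ and the data by $(\bar\rho,0,1)$ outside $\Omega$. On a torus, $H^1_0$ means $H^1$.

\begin{defin}\label{d:weak}
A triplet $(\rho_\e,u_\e,b_\e)$, with $\rho_\e,b_\e\ge0$ and $u_\e\in L^2_T(H^1_0(\Omega))$, is a \emph{finite energy weak solution} if:
\begin{itemize}
\item the two continuity equations hold in $\mathcal D'([0,T[\times\D)$ and the momentum equation holds in $\mathcal D'([0,T[\times\Omega)$, with the given data;
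\item for almost every $t$,
\[
\mathcal E(\rho_\e,u_\e,b_\e)(t)+\int_0^t\!\!\int_\Omega\big(\mu|\nabla u_\e|^2+(\nu-\mu)|\dv u_\e|^2\big)\le\mathcal E(\rho_{0,\e},u_{0,\e},b_{0,\e});
\]
\item almost everywhere in $]0,T[\times\Omega$,
\begin{equation}\label{comp}
\Big(\operatorname*{ess\,inf}_\Omega\frac{\rho_{0,\e}}{b_{0,\e}}\Big)\,b_\e\le\rho_\e\le\Big(\operatorname*{ess\,sup}_\Omega\frac{\rho_{0,\e}}{b_{0,\e}}\Big)\,b_\e .
\end{equation}
\end{itemize}
\end{defin}

Condition \eqref{comp} is the maximum principle for the transported ratio $b_\e/\rho_\e$. It is built into the existence theory, and is also used in \cite[Subsection 3.2]{FKW}. For global existence with our data, see \cite{LS} in smooth bounded planar domains (with power-law pressure) and \cite[Theorem 2.3]{FKW} on $\T^3$. We do not discuss existence in other domains: the theorems below apply to any family of solutions.

\subsection{Main results}

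The first statement holds for all the data of Subsection \ref{ss:data}.

\begin{thm}\label{th:gen}
Let $\kappa=0$ and $\gamma>1$, and let $(\rho_\e,u_\e,b_\e)_\e$ be finite energy weak solutions. Then $b_\e-1=O(\e)$ in $L^\infty_T(L^2)$ and, up to extraction,
\begin{gather*}
\rho_\e\to\rho\ \text{ in }C([0,T];L^2_\loc\text{-weak}),\qquad u_\e\wto u\ \text{ in }L^2_T(H^1_0),\\
\tfrac12|u_\e-u|^2\wto K\ \text{ in }L^1_\loc([0,T]\times\Omega).
\end{gather*}
Here $\rho_*\le\rho\le\rho^*$, $u\in L^\infty_T(L^2)$, $K\in L^\infty_T(L^1)$ and $\nabla K\in L^{5/4}_T(L^{5/4})$. The limit is a weak solution of
\begin{equation}\label{lim}
\left\{\begin{array}{l}
\p_t\rho+\dv(\rho u)=0,\qquad\dv u=0\\[1ex]
\p_t(\rho u)+\dv(\rho u\otimes u)+\nabla\Pi-\mu\Delta u=\rho\nabla K
\end{array}\right.
\end{equation}
with data $(\rho_0,m_0)$.
\end{thm}

The momentum equation means that, for all divergence-free $\psi\in C_c^\infty([0,T[\times\Omega)$,
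\begin{equation}\label{weak}
\int_0^T\!\!\int_\Omega\big(\rho u\cdot\p_t\psi+\rho u\otimes u:\nabla\psi-\mu\nabla u:\nabla\psi+\rho\nabla K\cdot\psi\big)+\int_\Omega m_0\cdot\psi(0)=0 .
\end{equation}
We denote by (NS) the non-homogeneous incompressible Navier-Stokes system, that is, \eqref{lim} with right-hand side $0$. The next statement is our main result.

\begin{thm}\label{th:rough}
In the setting of Theorem \ref{th:gen}, assume that $\rho_0$ is rough over a measurable set $E\subset\Omega$, possibly empty, and almost everywhere equal to a constant on $\Omega\setminus E$. Then $(\rho,u)$ is a weak solution of {\rm(NS)} on $[0,T[$, with data $(\rho_0,m_0)$.

If $E=\Omega$, then in addition $u_\e\to u$ strongly in $L^2_T(L^2(Q))$ for every compact $Q\subset\D$.
\end{thm}

\begin{rem}
Theorem 2.4 of \cite{FKW} is the case $E=\emptyset$, $\Omega=\T^3$, $\gamma>3/2$, $\rho_{0,\e}=\bar\rho+O(\e)$. In that case \eqref{comp} gives $|\rho_\e-\bar\rho b_\e|\le C\e b_\e$, hence also $\rho_\e\to\bar\rho$ in $L^\infty_T(L^2)$. Even for $E=\emptyset$, we only need the densities to converge weakly to a constant, and $\Omega$ may be unbounded.
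\end{rem}

Theorem \ref{th:rough} cannot be extended to any smooth periodic density other than the constants.

\begin{thm}\label{th:smooth}
Let $\kappa=0$, $\Omega=\T^d$ and $P\in C^\infty(]0,\infty[)$. Let $\rho_0$ be smooth, positive and not constant. Then there are a smooth function $\phi$, a smooth divergence-free field $\psi$ and a time $T>0$ with the following properties. For all small $\e$, system \eqref{sys} with data
\[
b_{0,\e}=1+\e\phi,\qquad\rho_{0,\e}=\rho_0\,b_{0,\e},\qquad u_{0,\e}=\psi
\]
has a smooth solution on $[0,T]$. Every limit $(\rho,u,K)$ of these solutions satisfies
\begin{equation}\label{force}
\lim_{\tau\to0^+}\frac1\tau\int_0^\tau\!\!\int_{\T^d}\rho\nabla K\cdot\psi\ne0 .
\end{equation}
In particular, $(\rho,u)$ does not solve {\rm(NS)} on any interval $]0,\tau[$.
\end{thm}

We finally turn to fast rotation. For an incompressible fluid with large density variations, Fanelli and Gallagher \cite{FG} found the constraint $\dv(\rho_0u)=0$ and an underdetermined limit equation. For rough densities, the limit of \eqref{sys} can be identified completely.

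\begin{thm}\label{th:rot}
Let $\kappa>0$ and $\gamma>1$, and let $\rho_0$ be rough over the slab. Then every family of finite energy weak solutions satisfies $u_\e\wto0$ in $L^2_T(H^1)$ and $\rho_\e\to\rho_0$ in $C([0,T];L^2\text{-weak})$.
\end{thm}

\begin{rem}
Outside the class of Theorem \ref{th:rough}, system \eqref{lim} is not closed, and we do not derive an evolution law for $K$. We do not decide whether the force is a gradient for density patches, or for smooth densities when $\Omega\ne\T^d$. Theorem \ref{th:rot} concerns a different regime from the quasi-geostrophic limit of \cite[Theorem 2.6]{FKW}, and does not contain it.
\end{rem}

\section{Uniform bounds and weak convergence}\label{s:bounds}

Subsections \ref{ss:en} and \ref{ss:first} are valid for all $\kappa\ge0$. We set $\beta_\e=(b_\e-1)/\e$ and $m_\e=\rho_\e u_\e$.

\subsection{Consequences of the energy inequality}\label{ss:en}

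The initial energies are bounded, the dissipation controls $\min\{\mu,\nu\}\|\nabla u_\e\|_{L^2}^2$, and $P\le C(1+\mathcal H)$. Therefore $\sqrt{\rho_\e}u_\e$ and $\beta_\e$ are bounded in $L^\infty_T(L^2)$, $\nabla u_\e$ in $L^2_T(L^2)$, and $P(\rho_\e)$ in $L^\infty_T(L^1_\loc)$. By \eqref{comp}, $\rho_\e$ is bounded in $L^\infty_T(L^2_\loc)$, whatever the value of $\gamma$. Hence $m_\e$ is bounded in $L^\infty_T(L^{4/3}_\loc)$.

The set $S_\e(t)=\{b_\e(t)<1/2\}$ has measure $O(\e^2)$, and $\rho_\e\ge c>0$ outside it. By the H\"older and Sobolev inequalities,
\begin{equation}\label{split}
\|\one_{S_\e^c}u_\e\|_{L^2}\le C,\qquad\|\one_{S_\e}u_\e\|_{L^2}\le C\e^{2/3}\|u_\e\|_{H^1}.
\end{equation}
It follows that $u_\e$ is bounded in $L^2_T(H^1_0)$.

The last two equations of \eqref{sys} form the wave system
\begin{equation}\label{wave}
\e\p_t\beta_\e+\dv u_\e=-\e\dv(\beta_\e u_\e),\qquad\e\p_tm_\e+\nabla\beta_\e+\kappa\,e_3\times m_\e=\e\dv F_\e,
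\end{equation}
where
\[
F_\e=\mu\nabla u_\e+\big((\nu-\mu)\dv u_\e-P(\rho_\e)-\tfrac12\beta_\e^2\big){\rm Id}-\rho_\e u_\e\otimes u_\e .
\]
Both $F_\e$ and $\beta_\e u_\e$ are bounded in $L^2_T(L^1_\loc)$.

\subsection{First convergence properties}\label{ss:first}

After extraction, $u_\e\wto u$ in $L^2_T(H^1_0)$. We have $u\in L^\infty_T(L^2)$ by \eqref{split}, and $\dv u=0$ by \eqref{wave}. The mass equation and the Ascoli theorem give $\rho_\e\to\rho$ in $C([0,T];L^2_\loc\text{-weak})$. By \eqref{comp}, $\rho_*\le\rho\le\rho^*$.

Since $d\le3$, the space $W^{1,3/2}$ embeds compactly in $L^2$ locally. Thus, for every compact $Q\subset\D$,
\[
\sup_{t\le T}\ \sup\Big\{\Big|\int(\rho_\e-\rho)(t)f\Big|\ :\ \supp f\subset Q,\ \|f\|_{W^{1,3/2}}\le1\Big\}\longrightarrow0 .
\]
Locally, $\|fg\|_{W^{1,3/2}}\le C\|f\|_{H^1}\|g\|_{H^1}$. We deduce that
\begin{equation}\label{replace}
m_\e-\rho u_\e\to0\ \text{ in }L^2_T(H^{-1}_\loc),\qquad\int_0^T\!\!\int(\rho_\e-\rho)\,u_\e\otimes u_\e:\Psi\to0
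\end{equation}
for all $\Psi\in C_c^\infty([0,T]\times\D)$. In particular, $\p_t\rho+\dv(\rho u)=0$ on $\D$, with datum $\rho_0$.

We now use the theory of DiPerna and Lions \cite{DL}. A divergence-free field $u\in L^2_T(H^1(\D))$ has a measure-preserving flow $X_t$, and $t\mapsto X_t(x)$ is an integral curve of $u$ for almost every $x$. For each bounded $f_0$, the transport equation has a unique bounded solution $f$. It belongs to $C([0,T];L^p_\loc)$ for all $p<\infty$, and satisfies $f(t)\circ X_t=f_0$ almost everywhere, for each $t$.

This applies to $\rho$. For $E\subset\Omega$, we write $\one_{E_t}$ for the solution with datum $\one_E$. Since $u=0$ outside $\Omega$, uniqueness gives $\Omega_t=\Omega$.

The time continuity and boundedness of $\rho$, together with Rellich's theorem, show that
\begin{equation}\label{compact}
\mathcal C=\big\{\rho(t)v\ :\ t\in[0,T],\ \|v\|_{H^1(\D)}\le1\big\}\quad\text{is relatively compact in }L^2_\loc .
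\end{equation}

\subsection{A constraint on the oscillations}

Set $v_\e=u_\e-u$.

\begin{lemma}\label{l:curl}
If $\kappa=0$, then $\chi\curl(\rho v_\e)\to0$ strongly in $L^2_T(H^{-1})$ for every $\chi\in C_c^\infty(\Omega)$.
\end{lemma}

\begin{proof}
By \eqref{wave}, $\p_t\curl m_\e=\curl\dv F_\e$. For $\varphi\in C_c^\infty(\Omega)$, the function $t\mapsto\langle\curl m_\e,\varphi\rangle$ is therefore bounded in $H^1(0,T)$, hence compact in $L^2(0,T)$. By \eqref{replace}, its limit is $\langle\curl(\rho u),\varphi\rangle$, and $\langle\curl(\rho v_\e),\varphi\rangle\to0$ in $L^2(0,T)$.

By \eqref{compact}, the set $\chi\curl\mathcal C$ is relatively compact in $H^{-1}$. So, for each $\delta>0$, there are finitely many $\varphi_k\in C_c^\infty(\Omega)$ such that
\[
\|\chi\curl(\rho(t)v)\|_{H^{-1}}\le\delta\|v\|_{H^1}+\sum_k|\langle\curl(\rho(t)v),\varphi_k\rangle|
\]
for all $t$ and $v$. Take $v=v_\e(t)$ and the $L^2$ norm in time, then let $\e\to0$ and $\delta\to0$.
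\end{proof}

\section{Proof of convergence: general densities}

In this section $\kappa=0$, and we prove Theorem \ref{th:gen}.

\subsection{The kinetic energy of the waves}

Write $v_\e=v_\e^\flat+\one_{S_\e}u_\e$. By \eqref{split}, the last term tends to $0$ in $L^2_T(L^2)$, while $v_\e^\flat$ is bounded in $L^\infty_T(L^2)\cap L^2_T(L^6)\subset L^{10/3}_T(L^{10/3})$. Up to terms tending to $0$ in $L^1_T(L^1)$, the function $|v_\e|^2$ is thus bounded in $L^\infty_T(L^1)\cap L^{5/3}_T(L^{5/3})$, and $\nabla|v_\e|^2$ is bounded in $L^{5/4}_T(L^{5/4})$. After extraction,
\begin{equation}\label{K}
\tfrac12|v_\e|^2\wto K,\qquad\tfrac12\nabla|v_\e|^2\wto\nabla K\qquad\text{in }L^1_\loc([0,T]\times\Omega),
\end{equation}
and $K$ has the stated regularity.

\subsection{The limit of the convective term}

Test the momentum equation with a divergence-free $\psi\in C_c^\infty([0,T[\times\Omega)$. Both pressure terms vanish. By \eqref{replace}, we may replace $\rho_\e$ by $\rho$ in the remaining terms, and the terms which are linear in $v_\e$ tend to $0$. Hence \eqref{weak} follows from
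\begin{equation}\label{goal}
\lim_{\e\to0}\int_0^T\!\!\int\rho\,v_\e\otimes v_\e:\nabla\psi=\int_0^T\!\!\int\rho\nabla K\cdot\psi .
\end{equation}

For $f\in L^2$ and $v\in H^1$ we have, summing over repeated indices,
\[
\int f_iv_j\p_j\psi_i=-\int\psi\cdot f\,\dv v-\langle\p_jf_i-\p_if_j,\psi_iv_j\rangle+\int f_j\psi_i\p_iv_j .
\]
For smooth $f$, this is an integration by parts using $\dv\psi=0$; the general case follows by density. Take $f=\rho v_\e$ and $v=v_\e$, and integrate in time. The second term on the right tends to $0$ by Lemma \ref{l:curl}. The third equals $\iint\rho\,\psi\cdot\nabla|v_\e|^2/2$, which converges to the right-hand side of \eqref{goal} by \eqref{K}. It remains to prove that
\[
I_\e:=\int_0^T\!\!\int\psi\cdot\rho v_\e\,\dv u_\e\longrightarrow0 .
\]

Let $J$ be the convolution in $x$ with an even mollifier, at a small scale $\delta$. By \eqref{compact},
\[
J\big(\psi\cdot J(\rho v_\e)\big)-\psi\cdot\rho v_\e\longrightarrow0\quad\text{in }L^2_T(L^2)\text{ as }\delta\to0,
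\]
uniformly in $\e$. So it suffices to show that $\iint\psi\cdot J(\rho v_\e)\,J\dv u_\e\to0$ for each fixed $\delta$. By \eqref{replace} and the convergence $\dv u_\e\wto0$, we may replace $\rho v_\e$ by $m_\e$ in this integral. Using both equations in \eqref{wave} and an integration by parts in time, we get
\begin{align*}
\iint\psi\cdot Jm_\e\,J\dv u_\e&=-\e\iint\psi\cdot Jm_\e\,\p_tJ\beta_\e+O(\e)\\
&=\iint J\beta_\e\,\psi\cdot\e\p_tJm_\e+O(\e)=-\frac12\iint\psi\cdot\nabla(J\beta_\e)^2+O(\e).
\end{align*}
The last integral vanishes because $\dv\psi=0$. This proves \eqref{goal} and Theorem \ref{th:gen}. \qed

\section{Convergence for rough densities}\label{s:rough}

We show in turn that roughness is generic, that it is transported, and that it excludes acoustic oscillations.

\subsection{Genericity}

\begin{proof}[Proof of Proposition \ref{p:baire}]
Let $U_k$ be the set of those $f$ for which there are $r\in\,]0,1/k[$ and a Borel set $B$ with $|B|<2^{-k}$, such that
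\begin{equation}\label{sep}
\inf\big\{|f(x)-f(y)|\ :\ x,y\in\Omega\setminus B,\ r/k\le|x-y|\le r\big\}>kr .
\end{equation}
Convergence in either space implies convergence in measure, so $U_k$ is open.

To see that $U_k$ is dense, it suffices to approximate a smooth $f$ whose range is compactly contained in the admissible interval. Set $M=2k+2$. Choose a smooth $M\mathbb Z^d$-periodic function $h$ which equals $M^d$ distinct integers on slightly shrunk copies of the $M^d$ unit cubes of a period cell. For $1/\ell\in M\mathbb N$, define
\[
f_\ell(x)=f(x)+\ell\,|\log\ell|\,h(x/\ell),\qquad r=2k\ell .
\]
As $\ell\to0$, $f_\ell\to f$ in $C^{0,\alpha}$ for every $\alpha<1$. Let $B$ be the set of $x\in\Omega$ such that $x/\ell$ lies in no shrunk cube. If the shrinking is slight enough, then $|B|<2^{-k}$ for all small $\ell$.

Let $x,y\notin B$ with $2\ell\le|x-y|\le2k\ell$. Then $x/\ell$ and $y/\ell$ lie in distinct cubes, whose indices differ by less than $M$ in each direction. Hence $|f_\ell(x)-f_\ell(y)|\ge\ell|\log\ell|-C\ell$, which exceeds $kr=2k^2\ell$ for small $\ell$. So $f_\ell\in U_k$.

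Now let $f\in\bigcap_kU_k$, with corresponding $r_k$ and $B_k$. The set $N=\limsup B_k$ is null. Suppose that $\sigma:S\to\Omega\setminus N$ is a fragment, and that $\sigma$, $\sigma^{-1}$ and $f\circ\sigma$ are $C$-Lipschitz. For some $k_0$, the set
\[
S'=\{s\in S:\sigma(s)\notin B_k\text{ for all }k\ge k_0\}
\]
has positive measure. Let $s_0\in S'$ be a density point. For large $k$ there is $s\in S'$ with $r_k/(2C)\le|s-s_0|\le r_k/C$. Then
\[
r_k/(2C^2)\le|\sigma(s)-\sigma(s_0)|\le r_k\qquad\text{and}\qquad|f(\sigma(s))-f(\sigma(s_0))|\le r_k ,
\]
which contradicts \eqref{sep} when $k\ge2C^2$.
\end{proof}

\subsection{Propagation by the limit flow}

\begin{lemma}\label{l:prop}
If $\rho_0$ is rough over $E$, then $\rho(t)$ is rough over $E_t$ for every $t\in[0,T]$.
\end{lemma}

\begin{proof}
We use the Lusin-Lipschitz estimate of Crippa and De Lellis \cite{CDL}, and recall its proof. Let $\mathcal M$ be the maximal function of $|\nabla u|$ in the space variable. For $x,y$ outside a null set depending on $t$,
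\[
|u(t,x)-u(t,y)|\le C|x-y|\,\big(\mathcal M(t,x)+\mathcal M(t,y)\big).
\]
Since the flow preserves measure, almost every trajectory avoids these null sets for almost all times, and $g(x)=C\int_0^T\mathcal M(s,X_s(x))\,ds$ belongs to $L^2$. Gr\"onwall's lemma gives, for $x,y$ outside a null set,
\[
e^{-g(x)-g(y)}|x-y|\le|X_t(x)-X_t(y)|\le e^{g(x)+g(y)}|x-y| .
\]

Fix $t$, and let $N$ be the null set of Definition \ref{d:rough} for $\rho_0$. We can cover almost all of $E$ by compact sets $G_k\subset E\setminus N$ on which $X_t$ is bi-Lipschitz and $\rho(t)\circ X_t=\rho_0$. Since $X_t$ preserves measure, $N_t=E_t\setminus\bigcup_kX_t(G_k)$ is null.

Let $\sigma$ be a fragment in $E_t\setminus N_t$ such that $\rho(t)\circ\sigma$ is Lipschitz. One of the compact sets $\sigma^{-1}(X_t(G_k))$ has positive measure. On that set, $(X_t|_{G_k})^{-1}\circ\sigma$ is a fragment in $E\setminus N$ along which $\rho_0$ is Lipschitz. This is a contradiction.
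\end{proof}

\subsection{A rigidity result}

We shall use the superposition principle \cite[Theorem 8.2.1]{AGS} in the following form. Let $B\subset\R^d$ be a ball, and let $G\in L^2(\R^d)$ be a divergence-free Borel field supported in $B$. Then there is a finite measure $\eta$ on the absolutely continuous solutions $\sigma:[0,1]\to\R^d$ of $\dot\sigma=G(\sigma)$ such that, for each $s$, the image of $\eta$ under $\sigma\mapsto\sigma(s)$ is $\one_B\,dx$.

\begin{lemma}\label{l:rigid}
Let $\varrho\in L^\infty(\Omega)$ be positive and rough over $E$. If $v\in H^1_\loc(\Omega)$ satisfies $\curl(\varrho v)=0$, then $v=0$ almost everywhere in $E$.
\end{lemma}

\begin{proof}
Fix $i\ne j$ and set $w=v_je_i-v_ie_j$, so that $\dv(\varrho w)=0$. It is enough to prove that $w=0$ almost everywhere in $E\cap B_0$, for arbitrary small concentric balls $B_0\Subset B_1\Subset B\Subset\Omega$.

In $B$ we have $\varrho v=\nabla q$ with $q\in H^1(B)$. Take $\chi\in C_c^\infty(B)$ equal to $1$ on $B_1$. The field
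\[
G=\p_j(\chi q)\,e_i-\p_i(\chi q)\,e_j
\]
is divergence-free and equals $\varrho w$ on $B_1$. Let $\eta$ be the associated measure on curves.

Let $\varrho_\delta=\varrho*\theta_\delta$ be a standard mollification. Since $\dv(\varrho w)=0$,
\[
w\cdot\nabla\varrho_\delta(x)=\int\varrho(y)\,\big(w(x)-w(y)\big)\cdot\nabla\theta_\delta(x-y)\,dy .
\]
Hence $\|w\cdot\nabla\varrho_\delta\|_{L^1(B_1)}\le C\|\varrho\|_{L^\infty}\|\nabla w\|_{L^1(B)}$ for small $\delta$. Take $\zeta\in C_c^\infty(B_1)$ equal to $1$ on $B_0$. Then
\[
\int\!\!\int_0^1\Big|\frac d{ds}(\zeta\varrho_\delta)(\sigma(s))\Big|\,ds\,d\eta(\sigma)=\int_B|G\cdot\nabla(\zeta\varrho_\delta)|\,dx\le C .
\]
Let $\delta\to0$ along a sequence. By Fatou's lemma, for $\eta$-almost every $\sigma$, the functions $(\zeta\varrho_\delta)\circ\sigma$ have bounded variation uniformly along a subsequence. Also, $\eta$-almost every curve spends zero time in any prescribed null set. We apply this to the set where $\varrho_\delta\not\to\varrho$, and to the set $N$ of Definition \ref{d:rough}. It follows that $(\zeta\varrho)\circ\sigma$ agrees almost everywhere with a function $h_\sigma$ of bounded variation.

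Suppose that $A=\{x\in E\cap B_0:w(x)\neq0\}$ has positive measure. Then we can choose such a curve for which $\{s:\sigma(s)\in A\setminus N\}$ has positive measure. At almost every point of this set, $h_\sigma=\varrho\circ\sigma$, the function $h_\sigma$ is differentiable, and $\dot\sigma=(\varrho w)(\sigma)\ne0$. By Egorov's theorem applied to the difference quotients, the set contains a compact subset of positive measure on which $\sigma$ is bi-Lipschitz and $\varrho\circ\sigma$ is Lipschitz. This contradicts roughness.
\end{proof}

\subsection{The case $\kappa=0$}

\begin{proof}[Proof of Theorem \ref{th:rough}]
Fix a compact set $Q\subset\D$ and $\delta>0$. We claim that there are $\chi\in C_c^\infty(\Omega)$ and $C>0$ such that
\begin{equation}\label{obs}
\|\one_{E_t}v\|_{L^2(Q)}\le\delta\|v\|_{H^1}+C\|\chi\curl(\rho(t)v)\|_{H^{-1}}
\end{equation}
for all $t\in[0,T]$ and $v\in H^1(\D)$.

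Suppose not, and let $\chi_n$ be cut-off functions exhausting $\Omega$. We find times $t_n\to t$ and fields $v_n\wto v$, with $\|v_n\|_{H^1}=1$, such that
\[
\|\one_{E_{t_n}}v_n\|_{L^2(Q)}>\delta+n\,\|\chi_n\curl(\rho(t_n)v_n)\|_{H^{-1}} .
\]
By Rellich's theorem and the time continuity of $\rho$ and $\one_{E_t}$, we get $\curl(\rho(t)v)=0$ in $\Omega$ and $\|\one_{E_t}v\|_{L^2(Q)}\ge\delta$. Lemmas \ref{l:prop} and \ref{l:rigid} exclude this, so \eqref{obs} holds.

Apply \eqref{obs} to $v_\e(t)$ and use Lemma \ref{l:curl}. Since $\delta$ is arbitrary,
\[
\one_{E_t}v_\e\longrightarrow0\qquad\text{in }L^2_T(L^2(Q)).
\]
For $E=\Omega$, this is the announced strong convergence.

In general it shows that $K(t)=0$ almost everywhere in $E_t$, for almost every $t$. Since $K(t)\in W^{1,1}_\loc$, also $\nabla K(t)=0$ almost everywhere in $E_t$. On $\Omega\setminus E_t$, the density $\rho(t)$ equals the constant $c$ taken by $\rho_0$ on $\Omega\setminus E$. Therefore $\rho\nabla K=\nabla(cK)$, and this term drops out of \eqref{weak}.
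\end{proof}

\subsection{The case of fast rotation}

\begin{proof}[Proof of Theorem \ref{th:rot}]
The even extension of $\rho_0$ is rough over the torus. Indeed, after discarding the planes $x_3\in\mathbb Z$, any fragment can be restricted so as to lie in one of the two slabs.

Take a subsequence as in Subsection \ref{ss:first}, and pass to the limit in the second equation of \eqref{wave} using \eqref{replace}. We find that $\rho\,e_3\times u$ is a gradient. For almost every $t$, Lemmas \ref{l:prop} and \ref{l:rigid} apply to $v=e_3\times u(t)\in H^1$, and give $u_1=u_2=0$. Then $\p_3u_3=\dv u=0$, and $u_3=0$ because it is odd in $x_3$. Hence $u=0$ and $\rho(t)=\rho_0$. The limit being unique, the whole family converges.
\end{proof}

\section{Persistence of the force for smooth densities}\label{s:smooth}

This section proves Theorem \ref{th:smooth}. We set $a_0=1/\rho_0$ and $A_a=-\dv(a\nabla\,\cdot\,)$.

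\subsection{Choice of the acoustic mode}

\begin{lemma}\label{l:liou}
Let $f$ be a smooth real function on $\R^d$ with polynomial growth. If $\Delta f+f=0$ and $\p_1|\nabla f|^2=0$, then $\p_1f=0$.
\end{lemma}

\begin{proof}
The distribution $\hat f$ is supported in the unit sphere, so each $\xi\in\supp\hat f$ is an extreme point of the convex hull of $\supp\hat f$. By the theorem of supports \cite[Theorem 4.3.3]{Ho}, the convex hull of the support of a convolution of compactly supported distributions is the sum of the convex hulls of their supports. Thus $2\xi$ is an extreme point of the convex hull of $\supp\widehat{f^2}$, and so belongs to $\supp\widehat{f^2}$.

Now $|\nabla f|^2=(1+\frac12\Delta)f^2$, and the symbol of this operator equals $-1$ at $2\xi$. Hence $2\xi$ lies in the support of the Fourier transform of $|\nabla f|^2$, which forces $\xi_1=0$.

It follows that $f$ is a polynomial in $x_1$. Suppose that its degree is $n\ge1$. Its leading coefficient $f_n(x_2,\dots,x_d)\not\equiv0$ solves $\Delta f_n+f_n=0$, so it is not constant. Then the coefficient of $x_1^{2n}$ in $|\nabla f|^2$ is $|\nabla f_n|^2\not\equiv0$, a contradiction.
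\end{proof}

\begin{lemma}\label{l:mode}
There are a real eigenfunction $\phi$, with $A_{a_0}\phi=\omega^2\phi$, $\omega>0$ and $\|\phi\|_{L^2}=1$, and a smooth divergence-free field $\psi$, such that
\[
g_0:=-\int_{\T^d}|\nabla\phi|^2\,\psi\cdot\nabla a_0\ne0 .
\]
\end{lemma}

\begin{proof}
Let $(\varphi_k,\omega_k^2)$ be a real orthonormal eigenbasis of the functions with zero mean. If the lemma fails, then $|\nabla\varphi_k|^2\nabla a_0$ is a gradient for every $k$. Since $a_0$ is not constant, $V=\p_ja_0\,e_i-\p_ia_0\,e_j\not\equiv0$ for some $i\ne j$. Taking the curl, we get $V\cdot\nabla|\nabla\varphi_k|^2=0$.

View $\varphi_k$ as a function on $\R^d$, and introduce the Peetre maximal function
\[
\varphi_k^*(x)=\sup_y|\varphi_k(y)|\,(1+\omega_k|x-y|)^{-d}.
\]
The interior estimate $|\varphi_k(y)|^2\le C\omega_k^d\int_{B(y,1/\omega_k)}\varphi_k^2$ gives
\[
\varphi_k^*(x)^2\le C\omega_k^d\int_{\R^d}\varphi_k(y)^2(1+\omega_k|x-y|)^{-2d}\,dy ,
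\]
whence $\|\varphi_k^*\|_{L^2(\T^d)}\le C$. We claim that
\begin{equation}\label{tang}
\sup_x\frac{|V\cdot\nabla\varphi_k(x)|}{\omega_k\,\varphi_k^*(x)}\longrightarrow0\qquad\text{as }k\to\infty .
\end{equation}
Otherwise, along a subsequence, the quotient stays away from $0$ at points $x_k\to\bar x$. The functions $y\mapsto\varphi_k(x_k+y/\omega_k)/\varphi_k^*(x_k)$ are bounded by $(1+|y|)^d$. By elliptic regularity, a subsequence converges in $C^\infty_\loc$ to some $f$ with
\[
a_0(\bar x)\Delta f+f=0,\qquad V(\bar x)\cdot\nabla|\nabla f|^2=0,\qquad V(\bar x)\cdot\nabla f(0)\ne0 .
\]
After a rotation and a dilation, this contradicts Lemma \ref{l:liou}.

By \eqref{tang}, $\|V\cdot\nabla\varphi_k\|_{L^2}=o(\omega_k)$. Weyl's law then yields
\[
\Sigma(s):=\sum_ke^{-s\omega_k^2}\|V\cdot\nabla\varphi_k\|_{L^2}^2=o(s^{-d/2-1})\qquad\text{as }s\to0^+ .
\]
On the other hand, $\Sigma(s)=\int V_iV_j\,\p_{x_i}\p_{y_j}p_s(x,y)|_{y=x}\,dx$, where $p_s$ is the heat kernel of $A_{a_0}$. Its classical short-time expansion (see \cite[Chapter 1]{Gi}) gives
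\[
\lim_{s\to0^+}s^{d/2+1}\Sigma(s)=\tfrac12(4\pi)^{-d/2}\int|V|^2a_0^{-d/2-1}>0 .
\]
This contradiction proves the lemma.
\end{proof}

From now on, the data are those of Theorem \ref{th:smooth}, with this choice of $\phi$ and $\psi$.

\subsection{Uniform estimates}

In this subsection and the next we drop the index $\e$. Set $a=b/\rho$ and $D_t=\p_t+u\cdot\nabla$. For smooth solutions, \eqref{sys} reads
\begin{equation}\label{sm}
D_ta=0,\qquad D_t\beta+\frac1\e\dv u=-\beta\dv u,\qquad D_tu+\frac a\e\nabla\beta=\frac1\rho\big(Lu-\nabla P(\rho)\big),
\end{equation}
with $(a,\beta,u)|_{t=0}=(a_0,\phi,\psi)$.

\begin{lemma}\label{l:unif}
There are $T,C>0$ such that, for small $\e$, the solution is smooth on $[0,T]$ and satisfies $\|a(t)\|_{H^3}+\|(\beta,u)(t)\|_{H^2}\le C$.
\end{lemma}

\begin{proof}
For fixed $\e$, the system is of composite hyperbolic-parabolic type, and has a local smooth solution \cite{VH}. By the usual higher-order estimates, this solution persists as long as $\rho$ and $b$ stay away from $0$, $(\rho,b,u)$ is bounded in $H^2$, and $u$ is bounded in $L^2_tH^3$. So only a priori estimates are needed.

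We work on an interval where $\|a\|_{H^3}\le2\|a_0\|_{H^3}$ and $1/2\le b\le2$. The pointwise bounds on $a_0$ are transported. Write $A=A_{a(t)}$, $\vartheta=\dv u$, $\zeta=\curl(u/a)$, and
\[
\mathcal N=\int\big(\beta^2+a^{-1}|u|^2+|A\beta|^2+a|\nabla\vartheta|^2+|\nabla\zeta|^2\big).
\]
By elliptic regularity and interpolation, $\mathcal N$ is uniformly equivalent to $\|(\beta,u)\|_{H^2}^2$. Below, $\Phi$ denotes increasing functions independent of $\e$, and $R$ denotes any term with $\|R\|_{L^2}\le\Phi(\mathcal N)(1+\|u\|_{H^3}^{1/2})$.

Take the divergence of the third equation in \eqref{sm}, take its curl after division by $a$, and apply $A$ to the second equation. This gives
\[
\p_t\vartheta-\frac1\e A\beta=\frac\nu\rho\Delta\vartheta+R,\qquad\p_t\zeta=\frac\mu b\Delta\curl u+R,\qquad D_tA\beta+\frac1\e A\vartheta=R',
\]
with $\|R'\|_{L^2}\le\Phi(\mathcal N)(1+\|u\|_{H^3})$. The worst terms in $R$ are bounded by $\|(\nabla\rho,\nabla b)\|_{L^6}\|\nabla^2u\|_{L^3}$. The term $R'$ consists of $A(\beta\vartheta)$ and the commutator $[D_t,A]\beta$. It is controlled by $\|\nabla u\|_{L^\infty}\|\nabla^2\beta\|_{L^2}$, $\|\nabla^2u\|_{L^3}\|\nabla\beta\|_{L^6}$ and lower-order terms, since $a\in H^3$ and $\p_ta=-u\cdot\nabla a\in H^2$.

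Multiply the three equations by $A\vartheta$, $-\Delta\zeta$ and $A\beta$ respectively, and integrate. The singular terms cancel. They also cancel in the time derivative of $\int(\beta^2+a^{-1}|u|^2)$, which is bounded by $\Phi(\mathcal N)$. Since $A\vartheta=-a\Delta\vartheta+R$ and $\Delta\zeta=a^{-1}\Delta\curl u+R$, we obtain
\[
\mathcal N'+c\big(\|\Delta\vartheta\|_{L^2}^2+\|\Delta\curl u\|_{L^2}^2\big)\le\Phi(\mathcal N)\big(1+\|u\|_{H^3}^{3/2}\big).
\]
By Young's inequality, $\mathcal N'+c\|u\|_{H^3}^2\le\Phi(\mathcal N)$. Hence $\mathcal N$ and $\|u\|_{L^2_tH^3}$ stay bounded for a time independent of $\e$.

Finally, $\frac d{dt}\|a\|_{H^3}\le C\|u\|_{H^3}\|a\|_{H^3}$ and $|b-1|\le C\e$. For small $T$ and $\e$, the two working assumptions are therefore strictly improved, and a continuity argument concludes the proof.
\end{proof}

All $O(\cdot)$ below are uniform in $\e$ and $t\in[0,T]$. By \eqref{sm} and Lemma \ref{l:unif},
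\begin{equation}\label{slow}
\p_t\beta+\frac1\e\dv u=O(1),\quad\p_tu+\frac a\e\nabla\beta=O(1)\quad\text{in }L^2,\qquad\p_ta=O(1)\quad\text{in }H^2\subset L^\infty .
\end{equation}

\subsection{Dynamics of the mode}

The eigenvalue $\omega^2$ may be multiple, and may split when the density moves. We therefore follow the whole eigenspace. Let $\phi_1=\phi,\phi_2,\dots,\phi_n$ be a real orthonormal basis of it. For $f\in L^1$, define the symmetric matrix
\[
M[f]=\Big(\int f\,\nabla\phi_j\cdot\nabla\phi_k\Big)_{j,k},\qquad\text{and set}\qquad M_0=-M[\psi\cdot\nabla a_0].
\]

The operator $A_a:H^1\to H^{-1}$ depends linearly on $a\in L^\infty$. So its Riesz projection around $\omega^2$ is a smooth function of $a$ near $a_0$. Projecting the $\phi_j$ and orthonormalising in $L^2$, we obtain functions $\phi_j^a\in H^1$, smooth in $a$, such that
\[
A_a\phi_j^a=\sum_k\Lambda_{jk}(a)\,\phi_k^a,\qquad\Lambda_{jk}(a)=\int a\nabla\phi_j^a\cdot\nabla\phi_k^a .
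\]
We have $\Lambda(a_0)=\omega^2{\rm Id}$. Differentiating the last formula and using orthonormality gives $d\Lambda(a_0)f=M[f]$. Reducing $T$ if necessary, we may set $\Lambda=\Lambda(a(t))$. Then $\Lambda'=O(1)$ and $\Lambda^{1/2}=\omega\,{\rm Id}+O(t)$.

\paragraph{The amplitude.}
Put $p_j=\int\beta\phi_j^a$ and $r_j=\int u\cdot\nabla\phi_j^a$. By \eqref{slow}, $p'=r/\e+O(1)$ and $r'=-\Lambda p/\e+O(1)$. Hence $z=p+i\Lambda^{-1/2}r\in\mathbb C^n$ satisfies
\begin{equation}\label{z}
z'=-\frac i\e\Lambda^{1/2}z+O(1),\qquad z(0)=(1,0,\dots,0).
\end{equation}
In particular, $|z|^2=1+O(t)$. Also $z=(i\e\Lambda^{-1/2}z)'+O(\e)$, so $z\wto0$ in $L^2(0,T)$.

\paragraph{The velocity.}
We have the orthogonal decomposition, in $L^2(\rho_0\,dx)$,
\[
u=w-a_0\nabla A_{a_0}^{-1}\dv u,\qquad\dv w=0 .
\]
For a fixed divergence-free $\xi$, \eqref{slow} gives $\frac d{dt}\int a^{-1}u\cdot\xi=O(\|\xi\|_{L^2})$. Therefore $w=\psi+O(t)$ in $L^2$. Since $\dv u=-\e\p_t\beta-\e\dv(\beta u)$ and $\beta$ has zero mean, we get
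\begin{equation}\label{u1}
u=\psi+\e\,\p_t\big(a_0\nabla A_{a_0}^{-1}\beta\big)+O(t+\e)\qquad\text{in }L^2 .
\end{equation}

The fields $\mathsf e_j=\omega^{-1}a_0\nabla\phi_j$ are orthonormal in $L^2(\rho_0\,dx)$ and orthogonal to $w$. The component of $u$ along $\mathsf e_j$ is $\operatorname{Im}z_j+O(t)$. Moreover $\|\beta\|_{L^2}\ge|\operatorname{Re}z|$ by Bessel's inequality, and \eqref{slow} gives
\[
\int(\beta^2+\rho_0|u|^2)=1+\int\rho_0|\psi|^2+O(t).
\]
So the part of $u$ orthogonal to $w$ and to all the $\mathsf e_j$ has squared norm at most $1-|z|^2+O(t)=O(t)$. Thus
\begin{equation}\label{u2}
u=\psi+\sum_j(\operatorname{Im}z_j)\,\mathsf e_j+O(\sqrt t)\qquad\text{in }L^2 .
\end{equation}

\paragraph{An almost conserved quantity.}
Let $g=\langle M_0z,z\rangle$ (Hermitian product), so that $g(0)=g_0$. We claim that
\begin{equation}\label{g}
g(t)=g_0+O(t+\e^{1/3}).
\end{equation}
We have $\Lambda'=M[\p_ta]+O(t)=-M[u\cdot\nabla a_0]+O(t)$. By \eqref{u1}, there is a bounded real symmetric matrix $Y(t)$ such that $B=\Lambda-\omega^2{\rm Id}-\e Y$ satisfies
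\[
B'=M_0+O(t+\e),\qquad B=tM_0+O(t^2+\e).
\]
For any real symmetric matrix $S(t)$, equation \eqref{z} gives
\[
\langle Sz,z\rangle'=\langle S'z,z\rangle+O\big(\e^{-1}\|[S,\Lambda^{1/2}]\|+\|S\|\big).
\]
Here $[M_0,\Lambda^{1/2}]=O(t)$ and $[B,\Lambda^{1/2}]=-\e[Y,\Lambda^{1/2}]=O(\e t)$. With $h=\langle Bz,z\rangle$, we obtain
\[
g'=O(1+t/\e),\qquad h'=g+O(t+\e),\qquad h=tg+O(t^2+\e).
\]
The first relation proves \eqref{g} for $t\le\e^{2/3}$. For $t\ge\e^{2/3}$, the other two give
\[
(h/t)'=O(1+\e/t^2),\qquad g=h/t+O(t+\e^{1/3}).
\]
Integrating from $\e^{2/3}$ to $t$ proves \eqref{g}.

\subsection{Conclusion of the proof}

We restore the index $\e$. The solutions of Lemma \ref{l:unif} satisfy Definition \ref{d:weak}. Let $(\rho,u,K)$ be one of their limits. By \eqref{slow}, $\rho=\rho_0+O(t)$ in $H^1$. By \eqref{u2} and $z\wto0$, we have $u=\psi+O(\sqrt t)$ in $L^2$. Hence
\[
v_\e=\sum_j(\operatorname{Im}z_j)\,\mathsf e_j+O(\sqrt t)\qquad\text{in }L^2 ,
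\]
and $v_\e$ is uniformly bounded by Lemma \ref{l:unif}. Using $a_0^2\nabla\rho_0=-\nabla a_0$, we find
\begin{align*}
\frac12\int\rho\,\psi\cdot\nabla|v_\e|^2=-\frac12\int|v_\e|^2\,\psi\cdot\nabla\rho
&=-\frac1{2\omega^2}\langle M_0\operatorname{Im}z,\operatorname{Im}z\rangle+O(\sqrt t)\\
&=-\frac{g-\operatorname{Re}q}{4\omega^2}+O(\sqrt t),
\end{align*}
where $q=\sum_{j,k}(M_0)_{jk}z_jz_k$. By \eqref{z}, $\e q'=-2i\omega q+O(t+\e)$, so $\int_0^\tau q\,dt=O(\tau^2+\e)$.

Integrate over $]0,\tau[$ and let $\e\to0$, using \eqref{K} and \eqref{g}. This yields
\[
\frac1\tau\int_0^\tau\!\!\int_{\T^d}\rho\nabla K\cdot\psi=-\frac{g_0}{4\omega^2}+O(\sqrt\tau).
\]
Since $g_0\ne0$, \eqref{force} follows.

If $(\rho,u)$ solved (NS) on some interval $]0,\tau[$, comparison with \eqref{weak} would give $\int\rho\nabla K\cdot\psi\,dx=0$ for almost every $t<\tau$, contradicting \eqref{force}. Theorem \ref{th:smooth} is proved. \qed

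\end{document}
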